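\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{gthm}{G-dimension}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\V}{V}
\newcommand{\Stor}{\widetilde{\operatorname{Tor}}{}}
\newcommand{\bTor}{\overline{\operatorname{Tor}}{}}
\newcommand{\btp}{\mathbin{\overline{\otimes}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
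\newcommand{\q}{\mathfrak{q}}
\newcommand{\Rop}{R^\circ}
\newcommand{\imp}[2]{\textup{(\textit{#1})}$\implies$\textup{(\textit{#2})}}

\begin{document}

\title{Stable homology and G-dimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Celikbas, Christensen, Liang, and Piepmeyer proved that a finitely
  generated module over a commutative noetherian ring has finite
  G-dimension exactly when its stable homology with coefficients in the
  ring is zero. We give a short proof from textbook results, valid in any
  Krull dimension. It replaces the appeal to the reflexivity theorem of
  Avramov, Iyengar, and Lipman by Krull's intersection theorem and
  noetherian induction. We also obtain, by dimension shifting, the
  comparison with Tate homology and the characterization of commutative
  Gorenstein rings by balancedness.
\end{abstract}

\maketitle

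\section*{Introduction}

\noindent
Stable homology is due to Vogel and was first published by
Goichot~\cite{Goi}. It measures the effect of replacing direct sums by
products in a complex that computes Tor. The replacement produces
\emph{unbounded homology} $\bTor$, and \emph{stable homology} $\Stor$ is the
third term in an exact sequence
\begin{equation*}
  \tag{$\dagger$}
  \cdots\to\Stor^R_i(M,N)\to\Tor^R_i(M,N)\to\bTor^R_i(M,N)
  \to\Stor^R_{i-1}(M,N)\to\cdots
\end{equation*}
Celikbas, Christensen, Liang, and Piepmeyer~\cite{CCLP} showed that its
vanishing detects several homological dimensions, and Emmanouil and
Manousaki~\cite{EM} extended their criteria for the classical ones. Our
subject is the criterion \cite[thm.~3.11]{CCLP} for the G-dimension of
Auslander and Bridger~\cite{AB}.

\begin{gthm}[Theorem \ref{thm:main}]
  A finitely generated module $M$ over a commutative noetherian ring $R$
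  has finite G-dimension if and only if $\Stor^R_i(M,R)=0$ for all
  $i\in\ZZ$. In that case $\Stor^R_i(M,N)=0$ for all $i\in\ZZ$ and all
  modules $N$ of finite flat dimension.
\end{gthm}

In \cite{CCLP} the vanishing is deduced from a theorem that computes stable
homology by Tate flat resolutions. For the converse, vanishing is converted
into an isomorphism $M\simeq\RHom_R(\RHom_R(M,R),R)$. One then quotes a
theorem of Avramov, Iyengar, and Lipman \cite[thm.~2]{AIL} and Foxby's
criterion \cite[thm.~2.2.3]{Chr}.

The real difficulty is to show that $\Ext^j_R(M,R)$ vanishes for $j\gg0$. In
\cite{AIL} this takes two steps. The first is a local estimate, derived from
a formula for Bass series of complexes; an earlier argument of Avramov and
Iyengar \cite[prop.~1.5]{AI} uses Koszul complexes. The second is a uniform
bound on $\depth R_\q-\depth M_\q$. Its proof, adapted from Gabber, involves
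Koszul homology, generic freeness, a spectral sequence, and the
Auslander--Buchsbaum formula for complexes.
\begin{equation*}
  \ast\ \ \ \ast\ \ \ \ast
\end{equation*}
We keep the two-step plan of \cite{AIL}, but need none of the tools just
listed. Three observations take their place.
\begin{itemize}
\item By Krull's intersection theorem, a non-zero element of
  $\Ext^j_R(M,R)$ is detected by a map to a module of finite length. This
  gives a residue field $k$ with $\bTor^R_j(M,k)\ne0$, and the local
  estimate follows (\ref{lem:krull}, \ref{prp:local}).
\item The uniform bound comes from an induction in which one either divides
  by a regular element or factors out a copy of $R/\p$
  (\ref{lem:generic}, \ref{prp:bound}).
\item For a module $G$ with $\Ext^{>0}_R(G,R)=0$, one computation of stable
  homology gives both implications of the theorem (\ref{lem:zero}).
\end{itemize}
The proof is complete at the end of Section~\ref{sec:vanishing}.
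Section~\ref{sec:tate} is a supplement on Tate homology and balancedness.
Apart from the basic definitions, nothing from \cite{AI}, \cite{AIL}, or
\cite{CCLP} is assumed.

\section{Homology}
\label{sec:homology}

\noindent
Complexes are indexed homologically, $\Sigma$ is the shift, and $\simeq$
marks isomorphisms in the derived category. Right modules over a ring $R$
are regarded as modules over the opposite ring $\Rop$.

\begin{dfn}
  Let $P$ be a projective resolution of an $\Rop$-module $M$ and $I$ an
  injective resolution of an $R$-module $N$. The complex $P\btp_RI$ has
  $\prod_{a}P_a\otimes_RI_{n-a}$ in degree $n$ and the usual tensor product
  differential, so $P\otimes_RI$ is a subcomplex. For $i\in\ZZ$ set
  \[
    \bTor^R_i(M,N)=\HH_i(P\btp_RI)\quad\text{and}\quad
    \Stor^R_i(M,N)=\HH_{i+1}\bigl((P\btp_RI)/(P\otimes_RI)\bigr).
  \]
  We write $\Stor^R_*(M,N)=0$ if $\Stor^R_i(M,N)=0$ for all $i\in\ZZ$.
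\end{dfn}

\begin{ipg}
  \label{formal}
  Both constructions respect homotopies, so they define functors of $M$ and
  $N$. As $P\otimes_RI$ computes Tor, one has the sequence $(\dagger)$. A
  short exact sequence in either argument lifts to a degree-wise split
  sequence of resolutions, so it induces long exact sequences of $\bTor$ and
  of $\Stor$; see \cite[sec.~1]{Goi}. If $M$ is projective or $N$ is
  injective, then one resolution can be concentrated in degree $0$, whence
  $\Stor^R_*(M,N)=0$.
\end{ipg}

From here through Section~\ref{sec:vanishing}, \emph{the ring $R$ is
commutative and noetherian}, and we drop it from the notation. Set
$(-)^*=\Hom(-,R)$.

\begin{ipg}
  \label{dual}
  Let $M$ be finitely generated, and choose $P$ degree-wise finitely
  generated. With the usual signs, the evaluation isomorphisms
  $P_a\otimes I_b\to\Hom(P_a^*,I_b)$ form an isomorphism of complexes
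  $P\btp I\cong\Hom(P^*,I)$; this identification is also the starting point
  in \cite{CCLP}. Since $I$ is a bounded above complex of injective modules,
  one gets
  \begin{equation}
    \label{eq:btor}
    \bTor_i(M,N)\cong\HH_i(\Hom(P^*,I))=\HH_i(\RHom(P^*,N)).
  \end{equation}
  By definition, $\Stor_*(M,N)=0$ means that $P\otimes I\to\Hom(P^*,I)$ is a
  quasi-isomorphism. In particular,
  \begin{equation}
    \label{eq:bidual}
    \Stor_*(M,R)=0\quad\text{implies}\quad M\simeq\RHom(P^*,R).
  \end{equation}
\end{ipg}

\section{Depth}
\label{sec:depth}

\noindent
For a finitely generated module $L$ and a prime ideal $\q$ with residue
field $\kappa(\q)$, the depth of $L_\q$ is the least $i$ with
$\Ext^i_{R_\q}(\kappa(\q),L_\q)\ne0$. It is $\infty$ precisely when
$L_\q=0$. A statement about prime ideals $\q$ holds \emph{generically on
$\V(\p)$} if there is an $s\notin\p$ such that it holds for all
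$\q\supseteq\p$ with $s\notin\q$. If two statements hold generically, then
so does their conjunction.

The next formula is Grothendieck's \cite[6.10.6]{EGA}, who obtains it from
normal flatness. A related induction, combined with generic freeness, appears
in work of Kimura \cite[sec.~3]{Kim}.

\begin{lem}
  \label{lem:generic}
  Let $L$ be a finitely generated module and $\p$ a prime ideal. Generically
  on $\V(\p)$ one has
  \[
    \depth L_\q=\depth L_\p+\depth(R/\p)_\q\,.
  \]
\end{lem}

\begin{proof}
  By noetherian induction, assume the claim for the quotients of $L$ by
  non-zero submodules. Set $e(\q)=\depth(R/\p)_\q$; it is finite for
  $\q\supseteq\p$.

  If $L_\p=0$, then $L_\q=0$ generically, and both sides are $\infty$.

  If $\depth L_\p=0$, then $\p$ is associated to $L$, so there is an exact
  sequence $0\to R/\p\to L\to L'\to0$. By induction,
  $\depth L'_\q\ge e(\q)$ generically. For such $\q$, the long exact
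  sequence shows that $\Ext^i_{R_\q}(\kappa(\q),L_\q)$ is zero for $i<e(\q)$
  and contains $\Ext^i_{R_\q}(\kappa(\q),(R/\p)_\q)\ne0$ for $i=e(\q)$. Thus
  $\depth L_\q=e(\q)$.

  Otherwise, some $x\in\p$ is regular on $L_\p\ne0$; in particular
  $xL\ne0$. The kernel of $x$ on $L$ vanishes at $\p$, so $x$ is generically
  regular on $L_\q$. Dividing by $x$ then lowers both $\depth L_\q$ and
  $\depth L_\p$ by one, and the claim for $L/xL$ gives the claim for $L$.
\end{proof}

We can now recover the module case of \cite[thm.~1.1]{AIL}.

\begin{prp}
  \label{prp:bound}
  For every finitely generated module $M$ there is an integer $n\ge0$ with
  $\depth R_\q-\depth M_\q\le n$ for all prime ideals $\q$.
\end{prp}

\begin{proof}
  If not, let $Z$ be minimal among the closed subsets of $\Spec R$ on which
  $f(\q)=\depth R_\q-\depth M_\q$ is not bounded above. It is non-empty and
  not a union of two smaller closed sets, so $Z=\V(\p)$ for a prime ideal
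  $\p$. Lemma~\ref{lem:generic}, applied to $R$ and to $M$, yields an
  $s\notin\p$ such that $f$ has the constant value $f(\p)<\infty$ on
  $Z\setminus\V(s)$. By minimality, $f$ is bounded above on $Z\cap\V(s)$ as
  well, a contradiction.
\end{proof}

\section{Vanishing of stable homology $\widetilde{\mathrm{Tor}}(M,R)$}
\label{sec:vanishing}

\noindent
A finitely generated module $G$ is \emph{totally reflexive} if
$\Ext^{>0}(G,R)$ and $\Ext^{>0}(G^*,R)$ vanish and the biduality map
$\delta\colon G\to G^{**}$ is bijective. A module has \emph{finite
G-dimension} if it has a finite resolution by totally reflexive modules.

\begin{lem}
  \label{lem:zero}
  Let $G$ be a finitely generated module with $\Ext^{>0}(G,R)=0$. If $G$ is
  totally reflexive, then $\Stor_*(G,F)=0$ for every flat module $F$.
  Conversely, if $\Stor_*(G,R)=0$, then $G$ is totally reflexive.
\end{lem}

\begin{proof}
  Let $P$ be a degree-wise finitely generated projective resolution of $G$.
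  By hypothesis $G^*\to P^*$ is a quasi-isomorphism, so for flat $F$ the
  formula \eqref{eq:btor} reads
  \[
    \bTor_i(G,F)\cong\Ext^{-i}(G^*,F)\cong\Ext^{-i}(G^*,R)\otimes F.
  \]
  One has $\Tor_i(G,F)=0$ for $i\ne0$. The map
  $\Tor_0(G,F)\to\bTor_0(G,F)$ sends $g\otimes y$ to the homomorphism
  $\varphi\mapsto\varphi(g)y$ in $\Hom(G^*,F)$, so it is $\delta\otimes F$.
  By $(\dagger)$, therefore, $\Stor_*(G,F)=0$ holds if and only if
  $\delta\otimes F$ is bijective and $\Ext^{>0}(G^*,R)\otimes F=0$. Both
  claims follow.
\end{proof}

The next lemma takes the place of the Koszul complex argument in \cite{AI}.

\begin{lem}
  \label{lem:krull}
  Let $M$ be a finitely generated module and $\m$ a maximal ideal. If
  $\Ext^j(M,R)_\m\ne0$, then $\bTor_j(M,R/\m)\ne0$.
\end{lem}

\begin{proof}
  With $P$ as in \ref{dual}, the finitely generated module
  $C=\Coker(P_{j-1}^*\to P_j^*)$ contains $\Ext^j(M,R)$. Choose
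  $z\in\Ext^j(M,R)$ with non-zero image in $C_\m$. By Krull's intersection
  theorem, $z$ has non-zero image in $L=C/\m^tC$ for some $t$. The
  surjection $P_j^*\to L$ thus defines a morphism $P^*\to\Sigma^{-j}L$ that
  is non-zero in homology, and hence non-zero in the derived category. By
  \eqref{eq:btor} this gives $\bTor_j(M,L)\ne0$. As $L$ has a finite
  filtration with quotients $R/\m$, the long exact sequences in \ref{formal}
  force $\bTor_j(M,R/\m)\ne0$.
\end{proof}

To exploit this we split $\RHom(k,R)$ over the residue field $k$, a standard
device that is also used in \cite{AI} and \cite{AIL}.

\begin{prp}
  \label{prp:local}
  Let $M$ be a finitely generated module with $\Stor_*(M,R)=0$ and let $\m$
  be a maximal ideal. If $\Ext^j(M,R)_\m\ne0$, then
  $j\le\depth R_\m-\depth M_\m$.
\end{prp}

\begin{proof}
  Set $k=R/\m$ and $d=\depth R_\m$. Let $P$ be as in \ref{dual}, let $Q$ be
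  a projective resolution of $k$, and let $I$ be an injective resolution of
  $R$. By \eqref{eq:bidual} and the isomorphism
  $\Hom(Q,\Hom(P^*,I))\cong\Hom(P^*,\Hom(Q,I))$ one has
  \[
    \RHom(k,M)\simeq\RHom(P^*,\RHom(k,R)).
  \]
  Now $\RHom(k,R)\simeq\Hom(k,I)$ is a complex of $k$-vector spaces with
  non-zero homology in degree $-d$, so it has $\Sigma^{-d}k$ as a direct
  summand. Hence $\Sigma^{-d}\RHom(P^*,k)$ is a direct summand of
  $\RHom(k,M)$. Homology in degree $j-d$ shows that $\bTor_j(M,k)$ is a
  direct summand of $\Ext^{d-j}(k,M)\cong\Ext_{R_\m}^{d-j}(k,M_\m)$. The
  former is non-zero by Lemma~\ref{lem:krull}, so $\depth M_\m\le d-j$.
\end{proof}

\begin{thm}
  \label{thm:main}
  Let $M$ be a finitely generated module over a commutative noetherian ring
  $R$. The following are equivalent.
  \begin{enumerate}
  \item[\textup{(\textit{i})}] $M$ has finite G-dimension.
  \item[\textup{(\textit{ii})}] $\Stor_*(M,N)=0$ for every $R$-module $N$ of
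    finite flat dimension.
  \item[\textup{(\textit{iii})}] $\Stor_*(M,R)=0$.
  \end{enumerate}
\end{thm}

\begin{proof}
  \imp{i}{ii}: Lemma~\ref{lem:zero} covers the case where $M$ is totally
  reflexive and $N$ is flat. The general case follows from the long exact
  sequences in \ref{formal}, by induction on the lengths of resolutions of
  $M$ and $N$ by such modules.

  \imp{ii}{iii}: Take $N=R$.

  \imp{iii}{i}: Choose $n$ as in Proposition~\ref{prp:bound}. For $j>n$ the
  module $\Ext^j(M,R)$ vanishes at every maximal ideal by
  Proposition~\ref{prp:local}, so it is zero. Let $G$ be the $n$th syzygy in
  a degree-wise finitely generated projective resolution of $M$. One has
  $\Ext^{>0}(G,R)=0$, and \ref{formal} yields $\Stor_*(G,R)=0$. By
  Lemma~\ref{lem:zero} the module $G$ is totally reflexive, so $M$ has
  G-dimension at most $n$.
\end{proof}

\section{Tate homology and balancedness}
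\label{sec:tate}

\noindent
In this supplement $R$ is any associative ring. We start from
\cite[cor.~2.7]{CCLP} and a part of \cite[prop.~2.9]{CCLP}, which have a
short common proof.

\begin{lem}
  \label{lem:high}
  Let $C$ be an $\Rop$-module with $\Tor^R_{>0}(C,E)=0$ for every injective
  $R$-module $E$. The map $\Stor^R_i(C,-)\to\Tor^R_i(C,-)$ is an isomorphism
  for $i>0$. If $C$ is flat, then $\Stor^R_*(C,-)=0$.
\end{lem}

\begin{proof}
  Let $P^+$ be an augmented projective resolution of $C$ and $I$ an
  injective resolution of $N$. The double complex $(P^+_a\otimes_RI_b)$ lies
  in a right half-plane and has exact rows, so its product totalization is
  acyclic \cite[lem.~2.7.3]{Wei}. Thus
  $\bTor^R_i(C,N)\cong\HH_i(C\otimes_RI)$, which is zero for $i>0$, and
  $(\dagger)$ gives the first claim. If $C$ is flat and $N'$ is the $m$th
  cosyzygy of $N$, with $i+m>0$, then
  $\Stor^R_i(C,N)\cong\Stor^R_{i+m}(C,N')\cong\Tor^R_{i+m}(C,N')=0$.
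\end{proof}

\begin{ipg}
  \label{tate}
  Following Liang~\cite{Lia}, a \emph{Tate flat resolution} of an
  $\Rop$-module $M$ is a pair $(T,F)$ with these properties: $F$ is a flat
  resolution of $M$; $T$ is an acyclic complex of flat modules that is
  isomorphic to $F$ in high degrees; and $T\otimes_RE$ is acyclic for every
  injective $R$-module $E$.

  Let $R$ be noetherian and $M$ finitely generated of finite G-dimension.
  By \cite[thm.~3.1]{AM} there is an acyclic complex $T$ of finitely
  generated projective modules such that $T^*=\Hom_{\Rop}(T,R)$ is acyclic
  and $T$ agrees in high degrees with a projective resolution $P$ of $M$.
  As $T\otimes_RE\cong\Hom_R(T^*,E)$, the pair $(T,P)$ is a Tate flat
  resolution. The homology of $T\otimes_RN$ is, by definition, the Tate
  homology of $M$ and $N$.
\end{ipg}

The next result combines \cite[thms.~3.10 and 4.2]{CCLP}. By \ref{tate} it
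contains the comparison with Tate homology in \cite[thm.~6.4]{CCLP}.

\begin{thm}
  \label{thm:tate}
  Let $(T,F)$ be a Tate flat resolution of an $\Rop$-module $M$. For every
  $i\in\ZZ$ there is an isomorphism $\Stor^R_i(M,N)\cong\HH_i(T\otimes_RN)$,
  natural in the $R$-module $N$. If $N$ also has a Tate flat resolution,
  then $\Stor^R_i(M,N)\cong\Stor^{\Rop}_i(N,M)$.
\end{thm}

\begin{proof}
  Set $C_m=\Coker(T_{m+1}\to T_m)$. Stable homology vanishes on flat first
  arguments by Lemma~\ref{lem:high}. Dimension shifting along $F$ and then
  along $T$ therefore gives $\Stor^R_i(M,-)\cong\Stor^R_{i-m}(C_m,-)$ for
  all $m\in\ZZ$. For $j>0$ one has
  $\Tor^R_j(C_m,-)\cong\HH_{j+m}(T\otimes_R-)$, so Lemma~\ref{lem:high}
  applies to $C_m$. For $m<i$ it yields
  \[
    \Stor^R_i(M,N)\cong\Tor^R_{i-m}(C_m,N)\cong\HH_i(T\otimes_RN).
  \]
  In particular, $\Stor^R_*(M,-)$ vanishes on flat modules. Given a Tate
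  flat resolution of $N$, with cokernels $C'_m$, one can thus shift in the
  second argument too. For $2m<i$ one gets
  \[
    \Stor^R_i(M,N)\cong\Stor^R_{i-m}(M,C'_m)\cong\Tor^R_{i-2m}(C_m,C'_m).
  \]
  By symmetry, $\Stor^{\Rop}_i(N,M)$ is isomorphic to the same group.
\end{proof}

We close with \cite[cor.~4.6]{CCLP}. The proof recovers along the way
Goto's theorem~\cite{Goto} that finitely generated modules over a Gorenstein
ring have finite G-dimension.

\begin{cor}
  Let $R$ be commutative and noetherian. All local rings of $R$ are
  Gorenstein if and only if $\Stor^R_i(M,N)\cong\Stor^R_i(N,M)$ holds for
  all finitely generated modules $M$ and $N$ and all $i\in\ZZ$.
\end{cor}

\begin{proof}
  Given the isomorphisms, one has $\Stor^R_*(R/\m,R)=0$ for every maximal
  ideal $\m$. Proposition~\ref{prp:local} yields $\Ext^j_R(R/\m,R)_\m=0$ for
  $j>\depth R_\m$, so $R_\m$ is Gorenstein, and so are its localizations.

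  Conversely, let $M$ be finitely generated, choose $n$ as in
  Proposition~\ref{prp:bound}, and let $G$ be a finitely generated $n$th
  syzygy of $M$. The depth lemma gives $\depth G_\q\ge\depth R_\q$ for all
  $\q$. Maximal Cohen--Macaulay modules over a Gorenstein local ring are
  totally reflexive \cite[thm.~3.3.10]{BH}, and total reflexivity can be
  checked locally. Hence $G$ is totally reflexive, and $M$ has finite
  G-dimension. The same holds for $N$, so \ref{tate} and
  Theorem~\ref{thm:tate} apply.
\end{proof}

\end{document}
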